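\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\widetilde G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Morava $K$-theories of Grassmann manifolds]
{Morava $K$-theories of real and oriented Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kuhn and Lloyd on the $2$-primary Morava $K$-theories $K(h)$ of the real Grassmann manifolds $G_{n,k}$: the Atiyah--Hirzebruch spectral sequence collapses after its first possible differential, and the rank is given by an explicit formula. For all $k$ and all $n\geqslant 2^{h+1}-1$ we also compute the rank of $K(h)^*(\widetilde G_{n,k})$, where $\widetilde G_{n,k}$ is the oriented Grassmann manifold. It is determined by the mod 2 cohomology of the manifolds $\widetilde G_{2^{h+1},j}$ and $\widetilde G_{2^{h+1}-1,j}$.
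\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{intro}

Let $G_{n,k}$ be the Grassmann manifold of $k$-planes in $\mathbb R^n$, and let $\gr_{n,k}$ be its double cover, the manifold of oriented $k$-planes. We allow all $0\leqslant k\leqslant n$, so that $\gr_{n,0}$ and $\gr_{n,n}$ consist of two points. The mod 2 cohomology of $G_{n,k}$ is given by a classical theorem of Borel \cite{Borel}. The mod 2 cohomology algebra of $\gr_{n,k}$ was studied by Korba\v s and Rusin \cite{KR} for $k=2$, and in \cite{CP,JP,MW} for $k=3$. Colovi\'c, Jovanovi\'c and Prvulovi\'c \cite{CJP} treated $\gr_{2^t,4}$, and Suboti\'c \cite{Subotic} recently studied the cup-length of $\gr_{n,4}$. In these computations the simplest answers occur when $n$ is close to a power of two.

In this paper we show that these special values of $n$ govern the Morava $K$-theories of all larger Grassmann manifolds, oriented or not. Recall that for $h\geqslant1$ the Morava $K$-theory $K(h)$ at the prime $2$ is a cohomology theory with coefficient ring $K(h)^*=\Z_2[v_h^{\pm1}]$, where $\Z_2$ is the field with two elements, and that $K(0)$ is rational cohomology. For a finite complex $X$ put
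\[r_h(X)=\dim_{K(h)^*}K(h)^*(X),\qquad b(X)=\dim H^*(X;\Z_2).\]
The sequence $r_0(X),r_1(X),\dots$ is nondecreasing and is eventually equal to $b(X)$. The first possible differential in the Atiyah--Hirzebruch spectral sequence for $K(h)^*(X)$ is given by the Milnor primitive $Q_h$. Thus $r_h(X)\leqslant q_h(X)$, where $q_h(X)$ is the dimension of the homology of $H^*(X;\Z_2)$ with respect to $Q_h$.

The Morava $K$-theories of the infinite Grassmannians were described by Kitchloo and Wilson \cite{KW}. The finite case was taken up by Kuhn and Lloyd \cite{KL}. They proved that $r_h(G_{n,k})=\binom nk$ for $n\leqslant2^{h+1}$, found a lower bound for $r_h(G_{n,k})$ for larger $n$, and conjectured that this bound is equal to $q_h(G_{n,k})$. They proved the conjecture for $k=2$ and checked many further cases by computer. Our first theorem establishes it in general.

\begin{theorem}\label{main1}
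Let $h\geqslant1$ and $n=2^{h+1}-\varepsilon+2l$, where $\varepsilon\in\{0,1\}$ and $l\geqslant0$. Then for all $k$,
\[r_h(G_{n,k})=q_h(G_{n,k})=\sum_{i\geqslant0}\binom li\binom{2^{h+1}-\varepsilon}{k-2i}.\]
In particular, the Atiyah--Hirzebruch spectral sequence for $K(h)^*(G_{n,k})$ collapses at the page $E_{2^{h+1}}$.
\end{theorem}

Ehresmann \cite{Ehresmann} proved that all torsion in the integral cohomology of $G_{n,k}$ has order two. Theorem \ref{main1} gives the analogous statement at every height: all $v_h$-torsion in the connective Morava $K$-theory of $G_{n,k}$ is annihilated by $v_h$ (Corollary \ref{connective}).

Our second theorem concerns the oriented Grassmann manifolds.

\begin{theorem}\label{main2}
Let $h\geqslant1$ and $n=2^{h+1}-\varepsilon+2l$, where $\varepsilon\in\{0,1\}$ and $l\geqslant0$. Then for all $k$,
\begin{equation}\label{reduction}
r_h(\gr_{n,k})=\sum_{i\geqslant0}\binom li\, b\big(\gr_{2^{h+1}-\varepsilon,\,k-2i}\big).
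\end{equation}
Moreover, $b(\gr_{2^{h+1}-\varepsilon,\,j})$ is the coefficient of $z^j$ in the polynomial
\[
\beta_\varepsilon(z)=\frac{(1+z)^{2^{h+1}-\varepsilon}+(2^h-1)(1-z)^\varepsilon(1-z^2)^{2^h-\varepsilon}}{2^h}+(1+z)^\varepsilon(1+z^2)^{2^h-\varepsilon}.
\]
\end{theorem}

Terms of (\ref{reduction}) in which $k-2i$ is negative or exceeds $2^{h+1}-\varepsilon$ are zero. For $k=4$ and even $n$, the first term is the dimension of the algebra studied in \cite{CJP}.

The lower bounds in both theorems are obtained by the method of Kuhn and Lloyd, from the fixed points of an abelian $2$-group. The upper bounds are the main point of the paper. We identify $H^*(G_{n,k};\Z_2)$ with the $k$-th exterior power of $W_n=\Z_2[x]/(x^n)$. The operation $Q_h$ then becomes a derivation plus a term that acts on pairs of tensor factors, and this term prevents a direct use of the K\"unneth formula. However, the same expression defines a differential on the exterior powers of any module over the algebra generated by $x$ and $x^{2^{h+1}}d/dx$. We prove that factoring out a certain two-dimensional submodule, which we call a domino, divides the generating function for the homology by exactly $1+z^2$. We then use a form of the Whitehead lemma to pass from $W_n$ to $W_{n+2}$ by adding and removing dominoes.

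Section \ref{sec:preliminaries} collects what we need about Grassmann manifolds and Morava $K$-theory. The algebraic argument just described occupies Section \ref{sec:algebra}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:main_proof}. In Section \ref{sec:example} we write out the case $k=4$ and state what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

From now on $h\geqslant1$ is fixed, and
\[M=2^h,\qquad N=2^{h+1}.\]
Vector spaces, tensor products and ordinary cohomology are over $\Z_2$ unless stated otherwise. By a complex of vector spaces we mean a vector space with an endomorphism of square zero; no grading is required.

\subsection{Cohomology of Grassmann manifolds}

For a vector space $Z$ we identify $\Lambda^kZ$ with the image of the symmetrization map $\sum_{\sigma\in\Sigma_k}\sigma:Z^{\otimes k}\rightarrow Z^{\otimes k}$. Every endomorphism of $Z^{\otimes k}$ that commutes with $\Sigma_k$ therefore acts on $\Lambda^kZ$.

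Let $W_n=\Z_2[x]/(x^n)$, so that $W_n^{\otimes k}=\Z_2[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n)$. Put
\[D=\sum_{i=1}^kx_i^N\frac{\partial}{\partial x_i},\qquad y_k=\sum_{i=1}^kx_i,\qquad\theta_k=\sum_{1\leqslant i<j\leqslant k}(x_i+x_j)^{N-1}.\]
All three act on $\Lambda^kW_n$. Since $N$ is a power of two, $D(\ell)=\ell^N$ for every linear form $\ell$ in the variables $x_i$. Consequently,
\begin{equation}\label{derivatives}
D(y_k)=y_k^N,\qquad D(y_k^{N-1})=y_k^{2N-2},\qquad D(\theta_k)=\theta_k^2.
\end{equation}

Let $w_i$ denote the Stiefel--Whitney classes of the canonical bundle over $G_{n,k}$. The following description is standard; see \cite{Lenart} for formulas in the Schubert basis.

\begin{lemma}\label{model}
There is an isomorphism $H^*(G_{n,k})\cong\Lambda^kW_n$ under which $Q_h$ corresponds to $D+\theta_k$, and multiplication by $w_1$ corresponds to $y_k$. If $n\leqslant N$, then $Q_h$, $D$ and $\theta_k$ all act as zero.
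\end{lemma}
\begin{proof}
The algebra $H^*(BO(k))$ consists of the symmetric polynomials in $x_1,\dots,x_k$. The operation $Q_h$ is a derivation which raises classes of degree one to the $N$-th power, so it acts as $D$. The algebra $H^*(G_{n,k})$ is the quotient of $H^*(BO(k))$ by the span of the Schur polynomials $s_\lambda$ with $\lambda_1>n-k$.

Multiplication by $\Delta=\prod_{i<j}(x_i+x_j)$ sends $s_\lambda$ to $x^{\lambda_1+k-1}\wedge\dots\wedge x^{\lambda_k}$. Hence it induces an isomorphism $H^*(G_{n,k})\rightarrow\Lambda^kW_n$, which commutes with multiplication by $w_1=y_k$. We have $D(\Delta)=\theta_k\Delta$, and so $\Delta\cdot D(f)=(D+\theta_k)(\Delta f)$.

Let $n\leqslant N$. The algebra $H^*(G_{n,k})$ embeds in the cohomology of the complete flag manifold of $\mathbb R^n$, which is generated by classes of degree one pulled back from $\mathbb RP^{n-1}$. Their $N$-th powers vanish, so $Q_h=0$. Also $D=0$, because $x^N=0$ in $W_n$. Therefore $\theta_k$ acts as zero as well.
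\end{proof}

Let $T_{n,k}$ be the Thom space of the determinant of the canonical bundle. Its sphere bundle is $\gr_{n,k}$, so the zero section $s$ fits into a cofiber sequence
\begin{equation}\label{cofiber}
(\gr_{n,k})_+\longrightarrow(G_{n,k})_+\xrightarrow{\ s\ }T_{n,k}\longrightarrow\Sigma(\gr_{n,k})_+.
\end{equation}
If $U$ is the Thom class and $a\in H^*(G_{n,k})$, then
\begin{equation}\label{thom}
s^*(aU)=w_1a,\qquad Q_h(aU)=(Q_ha+w_1^{N-1}a)U.
\end{equation}
The long exact cohomology sequence of (\ref{cofiber}) is the Gysin sequence, and it gives
\begin{equation}\label{gysin}
b(\gr_{n,k})=2\dim\coker\big(y_k:\Lambda^kW_n\rightarrow\Lambda^kW_n\big).
\end{equation}

\subsection{Morava $K$-theory}

The degree of $v_h$ is $2-N$. In the Atiyah--Hirzebruch spectral sequence for $K(h)^*(X)$ one has $d_j=0$ for $2\leqslant j<N-1$, and $d_{N-1}=v_hQ_h$ (see \cite{Yagita} or \cite{KL}). Hence, for a finite complex $X$,
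\begin{equation}\label{AHSS}
r_h(X)\leqslant q_h(X)\leqslant b(X),
\end{equation}
and the first inequality is an equality if and only if the spectral sequence collapses at $E_N$. We need a variant of this bound for mapping cones.

\begin{lemma}\label{cone}
Let $s:X\rightarrow Y$ be a based map of finite CW complexes, with mapping cone $C_s$. Then the rank of $\widetilde K(h)^*(C_s)$ is at most the dimension of the homology of $\widetilde H^*(Y)\oplus\widetilde H^*(X)$ with respect to the differential
\[\partial(a,a')=(Q_ha,\ s^*a+Q_ha').\]
\end{lemma}
\begin{proof}
We may assume that $s$ is cellular. Put $m=N-1$ and filter $C_s$ by the subcomplexes $F_p=Y^p\cup C(X^{p-m})$, where superscripts denote skeleta. Since $s(X^{p-m})\subseteq Y^{p-1}$, we have
\[F_p/F_{p-1}=Y^p/Y^{p-1}\vee\Sigma(X^{p-m}/X^{p-m-1}).\]
The first page of the resulting spectral sequence for $\widetilde K(h)^*(C_s)$ is thus the direct sum of the first pages of the Atiyah--Hirzebruch spectral sequences of $Y$ and $X$. As long as $E_j$ decomposes in this way, the filtered maps $Y\rightarrow C_s\rightarrow\Sigma X$ show that $d_j$ is triangular, with the Atiyah--Hirzebruch differentials on the diagonal. The remaining entry $\mu_j$ takes classes of $Y$ in cell dimension $p$ to classes of $X$ in cell dimension $p+j-m$.

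We show by induction on $j$, for all maps $s$ at once, that $\mu_j=0$ for $j<m$ and that $\mu_m=s^*$. For $j\leqslant m$, restriction from $X$ to $X^p$ is injective on $E_j$ in cell dimension $p+j-m\leqslant p$. By naturality we may therefore replace $s$ with its restriction $X^p\rightarrow Y^p$. A class of $Y^p$ in cell dimension $p$ is represented by some $u\in\widetilde K(h)^*(Y^p/Y^{p-1})$. It extends over $F_{p+m-1}=Y^p\cup C(X^{p-1})$ by means of the collapse map onto $Y^p/Y^{p-1}$. The obstruction to extending further over $F_{p+m}$ is $s^*u\in\widetilde K(h)^*(X^p/X^{p-1})$. This proves the claim.

It follows that $E_m=(\widetilde H^*(Y)\oplus\widetilde H^*(X))\otimes K(h)^*$, with
\[d_m(a,a')=(v_hQ_ha,\ s^*a+v_hQ_ha').\]
The automorphism $(a,a')\mapsto(a,v_ha')$ conjugates $d_m$ into $v_h\partial$. So the rank of $E_{m+1}$ is the dimension of the homology of $\partial$.
\end{proof}

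The lower bounds will come from the following theorem of Kuhn and Lloyd \cite{KLfixed} (see also \cite{KL}), which builds on \cite{BHNNNS}.

\begin{theorem}\label{floyd}
If $C$ is a finite cyclic $2$-group and $X$ is a finite $C$-CW complex, then $r_j(X)\geqslant r_{j-1}(X^C)$ for all $j\geqslant1$.
\end{theorem}

By iteration, if a product $A$ of $h$ finite cyclic $2$-groups acts smoothly on a closed manifold $X$, then
\begin{equation}\label{iterated}
r_h(X)\geqslant\dim_{\mathbb Q}H^*(X^A;\mathbb Q).
\end{equation}

\section{Twisted differentials on exterior powers}
\label{sec:algebra}

Let $\A$ be the $\Z_2$-algebra with generators $x$ and $Q$ and relations
\begin{equation}\label{relations}
Q^2=0,\qquad Qx+xQ=x^N.
\end{equation}
It acts on $\Z_2[x]$, with $Q=x^Nd/dx$, and on the quotients $W_n$. The relations and the action on $\Z_2[x]$ show that $\A$ is a free left $\Z_2[x]$-module with basis $1,Q$. The element $x^2$ is central, and $\A x=x\A$.

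Let $Z$ be a left $\A$-module. We write $x_i$ and $Q^{(i)}$ for the actions of $x$ and $Q$ on the $i$-th factor of $Z^{\otimes k}$, and put $D=Q^{(1)}+\dots+Q^{(k)}$. For $Z=W_n$ this agrees with the earlier notation. We have $D^2=0$, and the commutator of $D$ with a polynomial $f(x_1,\dots,x_k)$ is the polynomial $D(f)$.

\begin{definition}\label{twist}
A \emph{twist} of size $r$ is a sequence $\Theta=(\Theta_k)_{k\geqslant0}$, where $\Theta_k$ is an $r\times r$ matrix of symmetric polynomials in $x_1,\dots,x_k$ over $\Z_2$, such that
\begin{itemize}
\item[(a)] $D(\Theta_k)=\Theta_k^2$ for all $k\geqslant0$;
\item[(b)] $\Theta_k(x,x,x_3,\dots,x_k)=\Theta_{k-2}(x_3,\dots,x_k)$ for all $k\geqslant2$.
\end{itemize}
\end{definition}

Fix a twist $\Theta$. By (a), the operator $\partial=D+\Theta_k$ on $Z^{\otimes k}\otimes\Z_2^r$ has square zero. It commutes with $\Sigma_k$, so it restricts to a differential on
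\[\CC_k(Z)=\Lambda^kZ\otimes\Z_2^r.\]
This complex is functorial in $Z$. For finite-dimensional $Z$ we define the polynomial
\[P_Z(z)=\sum_{k\geqslant0}\dim H\big(\CC_k(Z),\partial\big)\,z^k.\]
This section is devoted to the following result.

\begin{theorem}\label{periodicity}
For every twist $\Theta$ and every $n\geqslant N-1$,
\[P_{W_{n+2}}(z)=(1+z^2)P_{W_n}(z).\]
\end{theorem}

For $\Theta=0$ this follows from the K\"unneth formula, since a free $\Z_2[Q]/(Q^2)$-summand of rank one contributes the factor $1+z^2$. That observation is familiar from the theory of exterior powers of modular representations (cf.\ \cite{HS}). For a general twist we must work with $\A$-modules, and $W_n$ is indecomposable over $\A$.

\subsection{Removing a domino}

By a \emph{domino} we mean an $\A$-module isomorphic to $\A/\A x$. It has a basis $e,f$ with $Qe=f$ and $xe=xf=0$.

\begin{proposition}\label{domino}
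Let $0\rightarrow V\rightarrow Z\xrightarrow{\pi}W\rightarrow0$ be an exact sequence of finite-dimensional $\A$-modules in which $V$ is a domino. Then $P_Z(z)=(1+z^2)P_W(z)$.
\end{proposition}
\begin{proof}
For $j=0,1,2$ let $\mathcal F_j=(\Lambda^jV\wedge\Lambda^{k-j}Z)\otimes\Z_2^r$. These are subcomplexes of $\CC_k(Z)$, and
\[\mathcal F_0/\mathcal F_1\cong\CC_k(W),\qquad\mathcal F_1/\mathcal F_2\cong V\otimes\Lambda^{k-1}W\otimes\Z_2^r.\]
Since $xV=0$, the differential on the second quotient is
\[Q\otimes1+1\otimes\big(D+\Theta_k(0,x_2,\dots,x_k)\big).\]
The endomorphism of $V$ given by $f\mapsto e$, $e\mapsto0$ provides a contracting homotopy. Therefore
\begin{equation}\label{quotient}
H\big(\CC_k(Z)/\mathcal F_2\big)\cong H\big(\CC_k(W)\big).
\end{equation}
If $k<2$, then $\mathcal F_2=0$. Let $k\geqslant2$, and define
\[\iota:\CC_{k-2}(W)\rightarrow\CC_k(Z),\qquad\iota(v)=e\wedge f\wedge\hat v,\]
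where $\hat v\in\CC_{k-2}(Z)$ is any lift of $v$. This is an isomorphism onto $\mathcal F_2$. It is a chain map, because $f\wedge f=0$ and $\Theta_k(0,0,x_3,\dots,x_k)=\Theta_{k-2}(x_3,\dots,x_k)$. We will show that $\iota$ has a left inverse which is a chain map. Together with (\ref{quotient}), this gives
\[H\big(\CC_k(Z)\big)\cong H\big(\CC_k(W)\big)\oplus H\big(\CC_{k-2}(W)\big),\]
which is the assertion.

Consider the subspace $S=Z\otimes Z\otimes\CC_{k-2}(Z)$ of $Z^{\otimes k}\otimes\Z_2^r$. It is preserved by $\partial$ and by the transposition $\tau$ of the first two factors. Grouping the permutations into cosets of $\Sigma_2\times\Sigma_{k-2}$, we see that
\[\CC_k(Z)\subseteq(1+\tau)S.\]
Write $\partial'$ for the differential of $\CC_{k-2}(Z)$, and also for the operator $1\otimes1\otimes\partial'$ on $S$.

A polynomial that is symmetric in $x_1,x_2$ is a combination of the polynomials $x_1^ax_2^b+x_1^bx_2^a$ with $a<b$ and the monomials $x_1^ax_2^a$. If it vanishes for $x_1=x_2$, then the latter do not occur. So by condition (b) there is a matrix $\vartheta$ of polynomials, symmetric in $x_3,\dots,x_k$, such that
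\[\Theta_k+\Theta_{k-2}(x_3,\dots,x_k)=\vartheta(x_1,x_2,x_3,\dots,x_k)+\vartheta(x_2,x_1,x_3,\dots,x_k).\]
If $B=Q^{(1)}+\vartheta$, then on $S$ we have $\partial=B+\tau B\tau+\partial'$.

Choose a linear form $\xi:Z\rightarrow\Z_2$ with $\xi(f)=1$, and let
\[c=\xi\otimes\xi\otimes1:S\rightarrow\CC_{k-2}(Z).\]
Then $c\tau=c$ and $c\partial'=\partial'c$, and hence
\begin{equation}\label{key}
cB(1+\tau)=c\partial+\partial'c.
\end{equation}
For $v=(1+\tau)u$ with $u\in S$, two applications of (\ref{key}) give
\[cB\partial v=(c\partial+\partial'c)\partial u=\partial'c\partial u=\partial'(c\partial+\partial'c)u=\partial'cBv.\]
So $cB$ restricts to a chain map $\CC_k(Z)\rightarrow\CC_{k-2}(Z)$. Let $\rho$ be its composite with the map $\pi_*:\CC_{k-2}(Z)\rightarrow\CC_{k-2}(W)$.

The map $1\otimes1\otimes\pi_*$ intertwines $B$ and $c$ with the operators on $Z\otimes Z\otimes\CC_{k-2}(W)$ given by the same formulas. It sends $\iota(v)$ to $(e\otimes f+f\otimes e)\otimes v$. Since $xe=xf=0$, the matrix $\vartheta$ takes this element to an element of the form $(e\otimes f+f\otimes e)\otimes v'$, which is annihilated by $c$. The operator $Q^{(1)}$ takes it to $f\otimes f\otimes v$, which $c$ sends to $v$. Thus $\rho\iota(v)=v$.
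\end{proof}

\subsection{Passing from $W_n$ to $W_{n+2}$}

The modules $W_n$ contain no dominoes, so we will compare them through larger modules. Let $\A'$ be the localization of $\A$ at the central element $x^2$, and let $\Gamma$ be the subgroup of $GL_2(\A')$ generated by $GL_2(\A)$ and $\diag(x,1)$. The proof of the next lemma is the commutator trick of the Whitehead lemma in algebraic $K$-theory.

\begin{lemma}\label{whitehead}
Let $\varepsilon\in\{0,1\}$ and $E=x^{1-N}Q+\varepsilon\in\A'$. Then
\[\diag(1+E+x^2E,\,1)\in\Gamma.\]
\end{lemma}
\begin{proof}
Conjugating by powers of $\diag(x,1)$ and by the permutation matrix, we see that $\Gamma$ contains all elementary matrices over $\A'$. If $a,b\in\A'$ and $ba=0$, then
\begin{equation}\label{commutator}
\left(\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}\right)^2=\begin{pmatrix}1+ab&a\\b&1\end{pmatrix}^2=\begin{pmatrix}1+ab&0\\0&1\end{pmatrix}.
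\end{equation}

Since $N-1$ is odd, the relations (\ref{relations}) give
\[E^2=E,\qquad Ex^{\pm1}=x^{\pm1}(1+E).\]
Put $\sigma=x^{-1}(1+E)+xE$. Then $\sigma E=xE$ and $E\sigma=x^{-1}(1+E)$, and
\[\sigma^2=x^{-1}(1+E)\,xE+xE\,x^{-1}(1+E)=E+(1+E)=1.\]
So $\nu=1+\sigma$ satisfies $\nu^2=0$ and $\nu E+E\nu=1+\nu$. Multiplying the last equation on the right by $\nu$ gives $\nu E\nu=\nu$. We may therefore apply (\ref{commutator}) to $a=\nu$ and $b=E\nu$, and we obtain $\diag(\sigma,1)\in\Gamma$. Finally, $x\sigma=1+E+x^2E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodicity}]
Fix $\varepsilon\in\{0,1\}$, and consider only integers $n\geqslant N-1$ with $n\equiv\varepsilon\pmod2$. Let $L$ be the free $\Z_2[x]$-module with basis $u_1,u_2$. It is an $\A$-module with
\[Q(x^ju_1)=jx^{j+N-1}u_1,\qquad Q(x^ju_2)=(j+\varepsilon)x^{j+N-1}u_2.\]
The element $c_n=x^{n-N+1}u_1+u_2\in L$ satisfies
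\begin{equation}\label{Qc}
Qc_n=\varepsilon x^{N-1}c_n+x^nu_1.
\end{equation}
Thus $\A c_n$ is a free $\A$-module of rank one, with $\Z_2[x]$-basis $c_n,\,x^nu_1$, and
\[L/\A c_n\cong W_n.\]
For $E$ as in Lemma \ref{whitehead}, equation (\ref{Qc}) gives $Ec_n=x^{n-N+1}u_1$ and $(1+E)c_n=u_2$. Hence, in $L[x^{-2}]$,
\begin{equation}\label{step}
(1+E+x^2E)c_n=c_{n+2}.
\end{equation}

Let $\mathcal L=L\oplus\A$. This module embeds in $\mathcal L'=\mathcal L[x^{-2}]$, which is a free left $\A'$-module with basis $\mathbf b_n=\big((c_n,0),(0,1)\big)$. The group $GL_2(\A')$ acts on the set of bases $\mathbf b=(b_1,b_2)$ of $\mathcal L'$ by $(g\mathbf b)_i=\sum_jg_{ij}b_j$. For a basis $\mathbf b$ contained in $\mathcal L$, put
\[Z(\mathbf b)=\mathcal L/(\A b_1+\A b_2).\]
This is a finitely generated $x$-torsion module over $\Z_2[x]$, so it is finite-dimensional. We can therefore define a rational function
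\[R(\mathbf b)=\frac{P_{Z(\mathbf b)}(z)}{(1+z^2)^{\lfloor\dim Z(\mathbf b)/2\rfloor}}.\]

The action of $GL_2(\A)$ does not change $Z(\mathbf b)$. The kernel of the projection $Z(xb_1,b_2)\rightarrow Z(b_1,b_2)$ is $\A b_1/\A xb_1$, which is a domino. By Proposition \ref{domino}, $R(xb_1,b_2)=R(b_1,b_2)$. In particular $R(x^2\mathbf b)=R(\mathbf b)$.

We may thus extend $R$ to all bases of $\mathcal L'$ by setting $R(\mathbf b)=R(x^{2j}\mathbf b)$ for large $j$. Since $x^2$ is central, the extended function is still invariant under $GL_2(\A)$ and $\diag(x,1)$, and hence under the whole group $\Gamma$. By Lemma \ref{whitehead} and (\ref{step}), $R(\mathbf b_{n+2})=R(\mathbf b_n)$. As $Z(\mathbf b_n)\cong W_n$ has dimension $n$, this is the required equality.
\end{proof}

\section{Morava $K$-theories of $G_{n,k}$ and $\widetilde G_{n,k}$}
\label{sec:main_proof}

Throughout this section $n=N-\varepsilon+2l$, with $\varepsilon\in\{0,1\}$ and $l\geqslant0$. Inequalities between polynomials are meant coefficientwise.

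\subsection{Lower bounds}

The first inequality below is due to Kuhn and Lloyd \cite{KL}. We include its proof because the second is obtained from the same fixed point set.

\begin{proposition}\label{lower}
We have
\begin{align*}
\sum_kr_h(G_{n,k})z^k&\geqslant(1+z)^{N-\varepsilon}(1+z^2)^l,\\
\sum_kr_h(\gr_{n,k})z^k&\geqslant\beta_\varepsilon(z)(1+z^2)^l.
\end{align*}
\end{proposition}
\begin{proof}
The group $A=\Z/4\times(\Z/2)^{h-1}$ has $M$ characters $\chi:A\rightarrow\{\pm1\}$. Let it act on
\[\mathbb R^n=\bigoplus_\chi U_\chi\oplus\mathbb C^l\]
by $\chi$ on $U_\chi$, and by a complex character of order four on $\mathbb C^l$. Here $\dim U_\chi=2$ for nontrivial $\chi$, and $\dim U_\chi=2-\varepsilon$ for the trivial character.

An invariant subspace of $\mathbb R^n$ is a direct sum of arbitrary subspaces of the $U_\chi$ and a complex subspace of $\mathbb C^l$. Let the dimensions of the former be $k_\chi$, and let the complex dimension of the latter be $i$. The corresponding component of $G_{n,k}^A$ is $(S^1)^j\times G_i(\mathbb C^l)$, where $j$ is the number of $\chi$ with $k_\chi=1$ and $\dim U_\chi=2$. Its rational cohomology has dimension $2^j\binom li$. Summing over all components with weights $z^k$, we get
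\[(1+z)^\varepsilon(1+2z+z^2)^{M-\varepsilon}(1+z^2)^l,\]
and (\ref{iterated}) gives the first inequality.

The set $\gr_{n,k}^A$ is the preimage of those components on which $A$ preserves orientations, that is, on which $\prod_\chi\chi^{k_\chi}=1$. If $j>0$, the preimage of such a component is a product of a $j$-torus and $G_i(\mathbb C^l)$, and it contributes $2^j\binom li$. If $j=0$, the condition on characters holds automatically, and the preimage contributes $2\binom li$. By orthogonality of characters, the total is $(1+z^2)^l$ times
\[\frac1{|A|}\sum_{a\in A}\prod_\chi\big(1+\chi(a)z\big)^{\dim U_\chi}+(1+z)^\varepsilon(1+z^2)^{M-\varepsilon},\]
where the last term counts the components with $j=0$ a second time.

If $a$ lies in the subgroup $2A$, which has index $M$, the product over $\chi$ equals $(1+z)^{N-\varepsilon}$. Otherwise $\chi(a)=-1$ for exactly $M/2$ characters, and the product equals
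\[(1+z)^{M-\varepsilon}(1-z)^M=(1-z)^\varepsilon(1-z^2)^{M-\varepsilon}.\]
So the total is $\beta_\varepsilon(z)(1+z^2)^l$, and (\ref{iterated}) applies again.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

The sequence $(\theta_k)$ is a twist of size one. Condition (a) is contained in (\ref{derivatives}). For (b), set $x_1=x_2$ in $\theta_k$: the term of the pair $(1,2)$ vanishes, and the terms of the pairs $(1,j)$ and $(2,j)$ cancel.

For this twist, Lemma \ref{model} gives
\[P_{W_n}(z)=\sum_kq_h(G_{n,k})z^k\qquad\mbox{and}\qquad P_{W_{N-\varepsilon}}(z)=(1+z)^{N-\varepsilon}.\]
Applying Theorem \ref{periodicity} $l$ times, we obtain
\[\sum_kq_h(G_{n,k})z^k=(1+z)^{N-\varepsilon}(1+z^2)^l.\]
By (\ref{AHSS}) and Proposition \ref{lower}, $r_h(G_{n,k})=q_h(G_{n,k})$. This proves Theorem \ref{main1}.

\begin{corollary}\label{connective}
Let $X$ be any real Grassmann manifold. In the connective Morava $K$-theory $k(h)^*(X)$, every $v_h$-torsion element is annihilated by $v_h$.
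\end{corollary}
\begin{proof}
The $v_h$-Bockstein spectral sequence starts from $H^*(X)$, its first differential is $Q_h$, and its limit has dimension $r_h(X)$. A summand $\Z_2[v_h]/(v_h^j)$ of $k(h)^*(X)$ gives a nonzero $j$-th differential. We have $q_h(X)=r_h(X)$, by Theorem \ref{main1} if the ambient dimension is at least $N-1$ and by \cite{KL} otherwise. So only $j=1$ occurs.
\end{proof}

\subsection{The mod 2 cohomology of $\widetilde G_{N-\varepsilon,k}$}

\begin{proposition}\label{betti}
For $\varepsilon\in\{0,1\}$ we have $\sum_kb(\gr_{N-\varepsilon,k})z^k=\beta_\varepsilon(z)$.
\end{proposition}
\begin{proof}
Let $n=N-\varepsilon$. Since $y_k^N=\sum_ix_i^N$ acts as zero on $\Lambda^kW_n$, this space is a module over $\Z_2[y]/(y^N)$, with $y$ acting as $y_k$. It is a direct sum of Jordan blocks $J_s=\Z_2[y]/(y^s)$, $1\leqslant s\leqslant N$. Let $\delta_k$ be the sum of the numbers $N-s$ over all these blocks. By (\ref{gysin}), $b(\gr_{n,k})$ is twice the number of blocks, so
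\[b(\gr_{n,k})=\frac1M\left(\binom nk+\delta_k\right).\]
Define $\kappa_k$ by $\sum_k\kappa_kz^k=(1+z)^\varepsilon(1+z^2)^{M-\varepsilon}$. The coefficient of $z^k$ in $(1-z)^\varepsilon(1-z^2)^{M-\varepsilon}$ is $(-1)^{\lceil k/2\rceil}\kappa_k$. Therefore the proposition is equivalent to
\begin{equation}\label{delta}
\delta_k=\begin{cases}(N-1)\kappa_k,&k\equiv0,3\pmod4,\\ \kappa_k,&k\equiv1,2\pmod4.\end{cases}
\end{equation}
By (\ref{AHSS}) and Proposition \ref{lower}, $\delta_k$ is at least the right-hand side.

The operator $y^M=\sum_ix_i^M$ is the derivation of $\Lambda^*W_n$ induced by $x^M$. With respect to $x^M$, the space $W_n$ is the direct sum of the $M-\varepsilon$ planes $\langle x^j,x^{j+M}\rangle$ and of $\varepsilon$ trivial lines. By the K\"unneth formula, the homology of $\Lambda^kW_n$ with respect to $y^M$ has dimension $\kappa_k$. A block $J_s$ contributes $\min(s,N-s)$ to this dimension. Thus, summing over the blocks,
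\begin{equation}\label{kappa}
\kappa_k=\sum\min(s,N-s).
\end{equation}
Now $N-s\leqslant(N-1)\min(s,N-s)$, with equality only for $s\in\{1,N\}$. Hence $\delta_k\leqslant(N-1)\kappa_k$. This proves (\ref{delta}) for $k\equiv0,3\pmod4$, and shows that in this case only $J_1$ and $J_N$ occur.

Next we show that for $j\in\{1,2\}$ all blocks of $\Lambda^jW_n$ have size at least $N-1$. For $j=1$ this is clear. For $j=2$ we have $y^{N-1}=\theta_2$, which acts as zero by Lemma \ref{model}, so all blocks have size at most $N-1$. Borel's description gives $H^*(G_{n,2})/(w_1)=\Z_2[w_2]/(w_2^{\lfloor n/2\rfloor})$, so there are $M-\varepsilon$ blocks. As $\binom n2=(N-1)(M-\varepsilon)$, all of them have size exactly $N-1$.

Finally, let $k\equiv j\pmod4$ with $j\in\{1,2\}$. The comultiplication and multiplication maps
\[\Lambda^kW_n\rightarrow\Lambda^jW_n\otimes\Lambda^{k-j}W_n\rightarrow\Lambda^kW_n\]
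commute with $y$, which acts on the middle term as $y\otimes1+1\otimes y$. Their composite is multiplication by the odd number $\binom kj$, so $\Lambda^kW_n$ is a direct summand of the middle term. Only $J_1$ and $J_N$ occur in $\Lambda^{k-j}W_n$. We have $J_s\otimes J_1=J_s$, and $J_s\otimes J_N$ is free because $\Z_2[y]/(y^N)$ is a Hopf algebra with $y$ primitive. So all blocks of $\Lambda^kW_n$ have size at least $N-1$, and (\ref{kappa}) gives $\delta_k=\kappa_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Consider the matrices
\[\Theta_k=\begin{pmatrix}\theta_k+y_k^{N-1}&0\\y_k&\theta_k\end{pmatrix}.\]
By (\ref{derivatives}),
\[D(\Theta_k)=\begin{pmatrix}\theta_k^2+y_k^{2N-2}&0\\y_k^N&\theta_k^2\end{pmatrix}=\Theta_k^2.\]
Condition (b) of Definition \ref{twist} holds for $\theta_k$ and for $y_k$, and hence for $\Theta_k$. So $\Theta$ is a twist of size two.

By Lemma \ref{model} and (\ref{thom}), the complex $\CC_k(W_n)$ for this twist is the complex of Lemma \ref{cone} for the map $s$ in (\ref{cofiber}). That lemma and Theorem \ref{periodicity} give
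\[\sum_kr_h(\gr_{n,k})z^k\leqslant P_{W_n}(z)=(1+z^2)^lP_{W_{N-\varepsilon}}(z).\]
On $\Lambda^kW_{N-\varepsilon}$ both $D$ and $\theta_k$ vanish, so the differential of $\CC_k(W_{N-\varepsilon})$ is
\[\partial(a,a')=(y_k^{N-1}a,\ y_ka).\]
Its rank equals the rank of $y_k$. Its homology therefore has dimension $2\dim\coker y_k$, which is $b(\gr_{N-\varepsilon,k})$ by (\ref{gysin}). By Proposition \ref{betti}, $P_{W_{N-\varepsilon}}(z)=\beta_\varepsilon(z)$. Comparing with Proposition \ref{lower}, we conclude that
\[\sum_kr_h(\gr_{n,k})z^k=(1+z^2)^l\beta_\varepsilon(z)=(1+z^2)^l\sum_jb(\gr_{N-\varepsilon,j})z^j.\]
This proves Theorem \ref{main2}.

\begin{corollary}\label{collapse}
Let $t\geqslant2$, $n\in\{2^t-1,2^t\}$ and $h\geqslant t-1$. Then for every $k$ the Atiyah--Hirzebruch spectral sequence for $K(h)^*(\gr_{n,k})$ collapses at $E_2$.
\end{corollary}
\begin{proof}
Theorem \ref{main2} with $l=0$ gives $r_{t-1}(\gr_{n,k})=b(\gr_{n,k})$. Theorem \ref{floyd}, applied to the trivial action, gives $r_h\geqslant r_{t-1}$. By (\ref{AHSS}), $r_h(\gr_{n,k})=b(\gr_{n,k})$.
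\end{proof}

Together with Theorem \ref{main2}, this determines the ranks of all Morava $K$-theories of $\gr_{2^t,k}$ and $\gr_{2^t-1,k}$.

\section{The case $k=4$}
\label{sec:example}

The coefficients of $1$, $z^2$ and $z^4$ in $\beta_\varepsilon(z)$ are $2$, $N-2\varepsilon$ and $(N-1)(N-2)(N-4\varepsilon)/12$. So for $k=4$ our theorems take the following form.

\begin{proposition}
If $h\geqslant1$, $N=2^{h+1}$ and $n=N-\varepsilon+2l\geqslant4$, with $\varepsilon\in\{0,1\}$ and $l\geqslant0$, then
\begin{align*}
r_h(G_{n,4})&=\binom{N-\varepsilon}4+l\binom{N-\varepsilon}2+\binom l2,\\
r_h(\gr_{n,4})&=\frac{(N-1)(N-2)(N-4\varepsilon)}{12}+l(N-2\varepsilon)+l(l-1).
\end{align*}
\end{proposition}

For example, for $n=32$ the ranks are as follows.
\[\begin{array}{c|cccc}
&h=1&h=2&h=3&h\geqslant4\\ \hline
r_h(G_{32,4})&176&472&2808&35960\\
r_h(\gr_{32,4})&240&256&464&2480
\end{array}\]

The case $l=\varepsilon=0$ can be compared with \cite{CJP}. For $t\geqslant3$, the additive basis of $H^*(\gr_{2^t,4})$ found there has $2^{t-1}d$ elements. Here $d$ is the dimension of a complete intersection with generators in degrees $2$ and $3$ and relations in degrees $2^t-2$ and $2^t-1$, so $d=(2^t-1)(2^t-2)/6$. This agrees with our formula. By Corollary \ref{collapse}, that basis lifts to a basis of $K(h)^*(\gr_{2^t,4})$ for every $h\geqslant t-1$. In particular, these $Q_h$ annihilate the indecomposable class in $H^{2^t-4}(\gr_{2^t,4})$.

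Two questions remain open. First, the modules that connect $W_n$ with $W_{n+2}$ in Section \ref{sec:algebra} are not graded, so the proof gives the ranks of the Morava $K$-theories but not their grading modulo $2^{h+1}-2$. Second, apart from Corollary \ref{collapse}, we have not computed $r_h(\gr_{n,k})$ for $n<2^{h+1}-1$. We do not know whether it always equals $b(\gr_{n,k})$ in that range.

\end{document}
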